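\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\setR{\mathbb{R}}
\def\Ein{\mathcal{E}}
\def\Hil{\mathcal{H}}
\def\Cc{C_c^\infty}
\def\Sph{S^{d-1}}

\begin{document}

\title{Transporting the conformal invariance of the scalar field:\\
which spacetimes inherit it from Minkowski space?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this article, we find all the globally hyperbolic, conformally flat
spacetimes of dimension $d\geq3$ to which the SO$(2,d)$ invariance of the
Minkowskian scalar field can be transported. An invariant state exists if
and only if the spacetime is conformal to a causally convex open subset of
the Einstein cylinder. The same condition decides whether a scalar field of
any scaling dimension has a two-point function which is locally that of the
Minkowski vacuum. The solutions carry a unitary representation of the
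conformal group if and only if, in addition, no non-zero normalizable
solution on the cylinder vanishes on this subset. The representation is
then the Minkowskian one and the intertwining operator is a Weyl map. When
the edge of the subset is uniformly spacelike, the additional condition says
that it has zero capacity.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the conformally coupled massless scalar field (the
conformal scalar field, for short) in dimension $d\geq3$. Huguet, Queva and
Renaud \cite{HQR08}, building on \cite{HQR06}, showed that the Weyl
rescaling from Minkowski space to de Sitter space gives a unitary operator
between the Hilbert spaces of solutions, and that this operator intertwines
the two representations of SO$(2,d)$. Every conformally flat spacetime is
locally a Weyl transform of Minkowski space, so one may ask on which of them
the same is true. We answer this question for globally hyperbolic spacetimes
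of arbitrary topology. In short, the spacetime has to be a causally convex
region of the Einstein cylinder which misses only a negligible set, and the
Weyl map is then the only possible intertwiner.

The transport itself is well understood once a rescaling is given. Conformal
theories extend from Minkowski space to the cylinder \cite{LM,BGL}, hence to
de Sitter space \cite{GL}. Candelas and Dowker \cite{CD} compared the vacua
of the Robertson-Walker spaces through their embeddings in the cylinder.
Generators and two-point functions have since been carried to general Weyl
transforms of Minkowski space \cite{Faci,AS} and to general sections of the
null cone of $\setR^{d+2}$ \cite{HQR23}. All these constructions start from
an embedding. It is remarked in \cite{Faci} that tori break the invariance
globally, but we know of no general converse.

Our main result is such a converse: we assume no embedding and derive it from
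positivity and locality. Theorem~\ref{th1} shows that an invariant state
exists only on a causally convex region of the cylinder, and lists all these
states. It also shows that the same restriction holds if one only asks for a
two-point function which looks like the Minkowski vacuum near each point.
This second statement uses no field equation, so it applies to the scalar
primary fields of interacting conformal theories. Theorem~\ref{th2} singles
out the regions on which the group acts unitarily on the solutions.
Theorem~\ref{th3} turns its condition into a capacity criterion for uniformly
spacelike edges. The result of \cite{HQR08} is the case where the edge is
empty.

Some of the ideas have precedents. Schoen and Yau \cite{SY} proved, for
closed conformally flat Riemannian manifolds of positive scalar curvature,
that the developing map is injective and omits a set of zero capacity; our
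result is a Lorentzian and quantum analog, with a different proof. Positivity
was used to pass from local to global properties of a two-point function by
Radzikowski \cite{Rad}. The Reeh-Schlieder property was used against
preferred states by Fewster and Verch \cite{FV}. The description of local
subspaces by Cauchy data is due to Araki \cite{Araki}.

The plan is the following. Sec.~II defines the notions of invariance to be
compared. Sec.~III recalls the action of SO$(2,d)$ on the cylinder, and
Sec.~IV gives a criterion for a spacetime to embed in it. Invariant states
are classified in Sec.~V, and the intertwining operator is obtained in
Sec.~VI. Sec.~VII contains the capacity criterion and examples. Conventions
and some details on Cauchy surfaces are collected in the appendix.

\section{About invariance on a conformally flat spacetime}

Throughout, $M$ is a connected, time-oriented, globally hyperbolic and
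locally conformally flat spacetime of dimension $d\geq3$. We put
$\delta=(d-2)/2$.

Let $j:M\to N$ be a conformal local diffeomorphism, with
$j^*g_N=\omega^2g_M$. A scalar field of dimension $\Delta$ is pulled back by
the Weyl rule
\begin{equation}\label{weyl}
j^*\phi=\omega^{\Delta}\,\phi\circ j .
\end{equation}
Test functions are pushed forward by the transposed map $j_*$. A conformal
Killing field $X$ acts by $L_X=X+(\Delta/d)\,\mathrm{div}X$ on the field,
and by the same formula with $d-\Delta$ on test functions.

A \emph{two-point function} is a distribution $W$ on $M\times M$ which is
positive, $W(\bar f,f)\geq0$, and local, $W(x,y)=W(y,x)$ on the open set of
spacelike pairs. Positivity implies $\overline{W(x,y)}=W(y,x)$.

The conformal scalar field has $\Delta=\delta$. Let $E$ be its causal
propagator \cite{BGP}. The solutions $Ef$, with $f\in\Cc(M,\setR)$, form a
space $\mathrm{Sol}(M)$ with symplectic form $\sigma(Ef,Eh)=\int f\,Eh$, and
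$L_XE=EL_X$. By a \emph{state} we mean a two-point function which solves the
field equation in each argument and satisfies $W-\overline W=iE$.

We compare three ways in which $M$ may inherit the symmetry of Minkowski
space. The first one is local. A \emph{conformal vacuum} of dimension
$\Delta\geq\delta$ is a two-point function such that each point has a
neighborhood $O$ for which $W$ is, on $O\times O$, the Weyl transform of
\begin{equation}\label{mink}
c_\Delta\left[-(x-y)^2+i0\,(x^0-y^0)\right]^{-\Delta}.
\end{equation}

The other two require that the conformal Killing fields of $M$ form an
algebra of maximal dimension, which a chart identifies with so$(2,d)$. An
\emph{invariant state} is then a state such that
\begin{equation*}
W(L_Xf,h)+W(f,L_Xh)=0
\end{equation*}
for all $X$. No Hadamard or spectrum condition is imposed, and the fields $X$
need not be complete.

Finally, let $G$ be the universal cover of SO$_0(2,d)$. A \emph{unitary
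realization} consists of a complex Hilbert space $\Hil_M$, a real-linear map
$\kappa:\mathrm{Sol}(M)\to\Hil_M$ with dense range, and a strongly continuous
unitary representation $T$ of $G$ on $\Hil_M$. We ask that
$f\mapsto\kappa Ef$ be continuous and that
\begin{align*}
&2\,\mathrm{Im}\langle\kappa u,\kappa v\rangle=\sigma(u,v),\\
&\frac{d}{ds}T(e^{sX})\kappa u\Big|_{s=0}=-\kappa L_Xu .
\end{align*}
This is the structure found in \cite{HQR08} on de Sitter space.

\section{The action of SO$(2,d)$ on the Einstein cylinder}

The cylinder is $\Ein=\setR\times\Sph$, with time $t$ and spherical distance
$\theta$. Its spacelike pairs form the open set
\begin{equation*}
\mathcal S=\{(x,y):|t(x)-t(y)|<\theta(x,y)\}.
\end{equation*}
Let $\Gamma$ be its conformal group and $\zeta(t,p)=(t+\pi,-p)$. By
Liouville's theorem, a conformal diffeomorphism between connected open
subsets of $\Ein$ extends to a unique element of $\Gamma$. The kernel of the
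adjoint action of $\Gamma$ is the group $\langle\zeta\rangle$ generated by
$\zeta$. The points spacelike to a given point form a causally convex copy of
Minkowski space, which we call a \emph{Minkowski chart}. For this geometry we
refer to \cite{Smai}.

A pair in $\partial\mathcal S$ is called \emph{null} if $0<\theta<\pi$. Null
pairs are dense in $\partial\mathcal S$, and the remaining pairs are $(x,x)$
and $(x,\zeta^{\pm1}x)$. Every spacelike or null pair lies in a Minkowski
chart. Indeed, one finds a point spacelike to both members near one of them
in the first case, and near the middle of the null segment in the second.

For $\Delta\geq\delta$ the function (\ref{mink}) extends to the
$\Gamma$-invariant two-point function \cite{LM}
\begin{equation*}
w_\Delta(x,y)=c_\Delta\left[2\cos(t(x)-t(y)-i0)-2\cos\theta\right]^{-\Delta}.
\end{equation*}
Let $\Hil_\Delta$ be the Hilbert space generated by vectors $[f]$,
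$f\in\Cc(\Ein)$, with $\langle[f],[h]\rangle=w_\Delta(\bar f,h)$. It carries
the unitary representation $U(\gamma)[f]=[\gamma_*f]$ of $\Gamma$, hence of
$G$. We need three standard facts.

(R) \emph{For any non-empty open $O\subset\Ein$, the vectors $[f]$ with
$f\in\Cc(O)$ are dense in $\Hil_\Delta$.} This is the Reeh-Schlieder property
\cite{SW}. In a Minkowski chart the distribution
$f\mapsto\langle\psi,[f]\rangle$ is the boundary value of a function analytic
in a tube. If it vanishes on $O$, it therefore vanishes on each chart meeting
$O$, and then on $\Ein$ by connectedness.

(K) \emph{If $U(\gamma)=1$, then $\gamma\in\langle\zeta\rangle$.} The algebra
so$(2,d)$ is simple and acts non-trivially, hence faithfully. Thus
$U(\gamma)=1$ forces $\mathrm{Ad}\,\gamma=1$.

(N) \emph{Near a null pair, $w_\Delta$ and $\overline w_\Delta$ are the two
distributions $c_\Delta(s\pm i0)^{-\Delta}$ of the variable $s=-(x-y)^2$.}
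These form a basis of the solutions of $sF'+\Delta F=0$ on any interval
containing $0$ (\cite{Hor1}, Sec.~3.2). In particular the support of the
commutator $w_\Delta-\overline w_\Delta$ contains $\partial\mathcal S$.

For $\Delta=\delta$ we write $w$ and $\Hil$. The space $\Hil$ consists of the
real solutions of $(\partial_t^2-\nabla^2+\delta^2)u=0$ with Cauchy data in
$H^{1/2}\oplus H^{-1/2}$, and $[f]=Ef$ for real $f$. The representation $U$
is the irreducible massless scalar one \cite{HSS}.

\section{The developing map and the Weyl rescaling}

Let $\varpi:\widetilde M\to M$ be the universal cover. By Liouville's theorem
the local charts fit together into a conformal local diffeomorphism
$D:\widetilde M\to\Ein$, the developing map, which is unique up to $\Gamma$.
It satisfies $D\circ\gamma=\rho(\gamma)\circ D$ for a homomorphism
$\rho:\pi_1(M)\to\Gamma$, the holonomy. The conformal Killing fields of $M$
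are the elements of so$(2,d)$ fixed by the holonomy. They form the whole
algebra exactly when $\rho$ has values in $\langle\zeta\rangle$.

Choose a smooth spacelike Cauchy surface $\Sigma\subset M$ \cite{BS}. Since
$M\simeq\setR\times\Sigma$, its preimage $\widetilde\Sigma$ is connected. Put
\begin{equation*}
Q=\{(x,y)\in\widetilde\Sigma\times\widetilde\Sigma:\varpi x\neq\varpi y\}.
\end{equation*}
This set is the complement of a closed submanifold of codimension
$d-1\geq2$, so it is dense and \emph{connected}. Its pairs project to
spacelike pairs of $M$. Pairs of nearby distinct points of
$\widetilde\Sigma$ belong to $Q$, and $D$ sends them into $\mathcal S$.

\begin{lemma}\label{embed}
Suppose that $\rho$ has values in $\langle\zeta\rangle$ and that $D$ sends
every pair of $Q$ into $\mathcal S$. Then $D=j\circ\varpi$, where $j$ is a
conformal diffeomorphism of $M$ onto a causally convex open subset of $\Ein$.
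\end{lemma}

By continuity $|t(Dx)-t(Dy)|\leq\pi$ for all $x,y\in\widetilde\Sigma$. If
$\rho(\gamma)=\zeta^k$, the choice $y=\gamma^mx$ gives $|mk|\leq1$ for all
$m$, so $k=0$. Hence $D=j\circ\varpi$, and distinct points of $\Sigma$ have
spacelike images under $j$.

Next consider the maximal integral curves of $j^*\partial_t$. They are
inextendible timelike curves of $M$, so each meets $\Sigma$. Along each of
them the position on the sphere is constant and $t$ increases strictly. If
$j(z)=j(z')$, the curves through $z$ and $z'$ meet $\Sigma$ at two points
with the same position on the sphere. The images of these points are not
spacelike, so the points coincide. The two curves are then the same, and
$z=z'$. We may thus regard $M$ as an open subset of $\Ein$.

Finally, suppose that a future causal curve of $\Ein$ with endpoints in $M$
leaves $M$, for the first time at $a$ and for the last time at $b$. Its part
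before $a$ is future inextendible in $M$. Prolonged to the past in $M$, it
meets $\Sigma$ at a point $x\in J^-(a)$. Likewise there is a point
$y\in\Sigma\cap J^+(b)$. Then $x$ and $y$ are joined by a causal curve
through $a\notin M$. They are therefore distinct and causally related in
$\Ein$, a contradiction. This proves the lemma.

\section{The invariant states}

For $n\in\setR$ put $w^{(n)}=(1+n)\,w+n\,\overline w$.

\begin{theorem}\label{th1}
The following are equivalent.

(a) There is a conformal diffeomorphism $j$ of $M$ onto a causally convex
open subset of $\Ein$.

(b) $M$ has a conformal vacuum of dimension $\Delta$, for some
$\Delta\geq\delta$.

(c) The conformal scalar field on $M$ has an invariant state.

When they hold, $j^*w_\Delta$ is the only conformal vacuum of dimension
$\Delta$, for every $\Delta\geq\delta$, and the invariant states are exactly
the $j^*w^{(n)}$ with $n\geq0$.
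\end{theorem}

One direction is the usual transport. A causally convex subset has the causal
relation and the causal propagator of $\Ein$. Hence (a) implies that
$j^*w_\Delta$ is a conformal vacuum, and that $j^*w^{(n)}$ is an invariant
state for $n\geq0$. We now prove the two converses and the uniqueness.

\subsection{From a conformal vacuum to the embedding}

Let $W$ be a conformal vacuum, and let $\Hil_W$ be its Hilbert space,
generated by vectors $[f]_W$. On each small connected open set
$O\subset\widetilde M$, the pull-backs of $W$ and $w_\Delta$ agree. The map
\begin{equation}\label{glue}
[D_*f]\longmapsto[\varpi_*f]_W,\qquad f\in\Cc(O),
\end{equation}
is therefore isometric. By (R) it extends to an isometry
$V_O:\Hil_\Delta\to\Hil_W$ defined on the whole of $\Hil_\Delta$.

If two such sets meet, their isometries agree on the vectors coming from the
intersection, and these are again dense. Since $\widetilde M$ is connected,
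$V_O=V$ does not depend on $O$. A partition of unity then gives
$V[D_*f]=[\varpi_*f]_W$ for all $f\in\Cc(\widetilde M)$. Taking scalar
products, we obtain
\begin{equation}\label{global}
\varpi^*W=D^*w_\Delta\quad\text{on }\widetilde M\times\widetilde M .
\end{equation}

For a deck transformation $\gamma$ we have $\varpi_*\gamma_*f=\varpi_*f$, so
$U(\rho(\gamma))[D_*f]=[D_*f]$. By (R) and (K), $\rho(\gamma)$ lies in
$\langle\zeta\rangle$. Moreover $W$ is local, so the commutator of
(\ref{global}) vanishes near $Q$. By (N), the image of $Q$ avoids
$\partial\mathcal S$. This image is connected and meets $\mathcal S$, hence
it lies in $\mathcal S$. Lemma~\ref{embed} gives (a), and (\ref{global})
gives $W=j^*w_\Delta$.

\subsection{An invariant state near the diagonal}

Let now $W$ be an invariant state. We use the same letters for the pull-backs
of $W$ and $w$ to $\widetilde M$. We first show that
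\begin{equation}\label{diag}
W=w^{(n)}\quad\text{near the diagonal, with }n\geq0 .
\end{equation}

Work in a Minkowski chart, on a double cone $O$ small enough to be causally
convex in $M$. There the commutation relation gives
$\mathrm{Im}\,W=\mathrm{Im}\,w$. Translation invariance gives
$\mathrm{Re}\,W=r(x-y)$. The distribution $r$ is even, solves $\Box r=0$, is
annihilated by the Lorentz generators, and is homogeneous of degree $2-d$. It
extends by homogeneity to a tempered distribution on $\setR^d$ with the same
properties.

Its Fourier transform is Lorentz invariant and satisfies $p^2\hat r=0$. Away
from the origin it is thus a multiple of the invariant measure on each half
of the cone $p^2=0$, and the two coefficients are equal because $r$ is even.
There is no term supported at the origin, since $\hat r$ has degree $-2>-d$.
Hence $r=(1+2n)\,\mathrm{Re}\,w$, that is, $W=w^{(n)}$ on $O\times O$.

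Dilations extend the positivity of $w^{(n)}$ from $O$ to all of Minkowski
space. Its Fourier transform is then a positive measure, so $n\geq0$. The
number $n$ is locally constant, hence constant on $M$.

This argument uses only invariance near the diagonal, and $w^{(n)}-w$ is
smooth only for $n=0$. Thus any Hadamard state which is invariant near the
diagonal under the local conformal Killing fields is a conformal vacuum.

\subsection{An invariant state near a null pair}

Let $x,y\in\widetilde M$ project to a spacelike pair of $M$, and suppose that
$(Dx,Dy)$ is a null pair. We show that, near $(x,y)$,
\begin{equation}\label{null}
W=\bar\beta\,w+\beta\,\overline w\quad\text{with }|\beta|\leq n .
\end{equation}

Identify small neighborhoods $O_1$ of $x$ and $O_2$ of $y$ with their images
in a common Minkowski chart. On $O_1\times O_2$, the translations and the
Lorentz generators span the tangent spaces to the level sets of $s$, so
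$W=F(s)$. Dilation invariance reads $sF'+\delta F=0$. By (N), $W$ is a linear
combination of $w$ and $\overline w$. It is real by locality, so it has the
form in (\ref{null}) for some $\beta\in\mathbb C$.

The Cauchy-Schwarz inequality for $W$, together with (\ref{diag}), gives
\begin{equation}\label{cs}
\left|(\bar\beta w+\beta\overline w)(\bar f,h)\right|^2
\leq w^{(n)}(\bar f,f)\;w^{(n)}(\bar h,h)
\end{equation}
for $f\in\Cc(O_1)$ and $h\in\Cc(O_2)$. This is now a statement about
Minkowski space alone. Choose coordinates $x^\pm=x^0\pm x^1$ and $x^\perp$ in
which $Dx$ and $Dy$ lie on the line $x^-=0$, $x^\perp=0$. The conformal maps
\begin{equation*}
(x^+,x^-,x^\perp)\longmapsto(x^+,\lambda^2x^-,\lambda x^\perp)
\end{equation*}
preserve $w$ and $\overline w$, and contract the space onto this line as
$\lambda\to0$. Hence (\ref{cs}) holds for all test functions $f$ and $h$
supported in two slabs $x^+\in I_1$ and $x^+\in I_2$, where $I_1$ and $I_2$
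are small open intervals.

The slabs are invariant under translations of $x^-$. We may therefore
convolve $f$ and $h$ in this variable with any function in $\Cc(\setR)$. This
multiplies their Fourier transforms by a function $m(p_-)$ of the conjugate
momentum. Now $w$ and $\overline w$ are integrals over the two halves of the
cone $p^2=0$, on which $p_-$ has opposite signs almost everywhere. Let $m$
tend, boundedly and pointwise for $p_-\neq0$, to the characteristic function
of the half-line which corresponds to $\overline w$. By dominated
convergence, only the terms in $\overline w$ survive in (\ref{cs}). Since
$\overline w(\bar f,h)=\langle[\bar h],[\bar f]\rangle$, we obtain
\begin{equation*}
|\beta|\,\left|\langle[\bar h],[\bar f]\rangle\right|
\leq n\,\|[\bar f]\|\,\|[\bar h]\| .
\end{equation*}
By (R), both $[\bar f]$ and $[\bar h]$ run over dense subspaces of $\Hil$.
Hence $|\beta|\leq n$.

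\subsection{From an invariant state to the embedding}

Consider the pairs of $\widetilde M$ which project to spacelike pairs of $M$,
and let $Y$ be the connected component of this open set which contains $Q$.
Remove from $Y$ the pairs with $Dy\in\langle\zeta\rangle Dx$. They form a
closed submanifold of codimension $d$, so the remaining set $Y'$ is
connected. Let $Y_0$ be the set of pairs of $Y'$ which $D$ sends into
$\mathcal S$ and near which $W=(1+2n)w$. It is open. It is not empty, by
(\ref{diag}) and because $w=\overline w>0$ on $\mathcal S$.

We claim that $Y_0$ is closed in $Y'$. A limit point is sent either into
$\mathcal S$ or to a null pair. In the first case, the ratio $W/w$ is
invariant under so$(2,d)$, which acts locally transitively on $\mathcal S$.
The ratio is thus locally constant, and the limit point belongs to $Y_0$. In
the second case, (\ref{null}) gives $W=2\,\mathrm{Re}\,\beta\;w$ on the
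neighboring pairs of $Y_0$. Then
\begin{equation*}
1+2n=2\,\mathrm{Re}\,\beta\leq2n,
\end{equation*}
which is absurd.

Hence $Y_0=Y'$. The image of $Y$ is an open subset of
$\overline{\mathcal S}$, so it lies in $\mathcal S$. The holonomy has values
in $\langle\zeta\rangle$, because $M$ carries the whole conformal algebra.
Lemma~\ref{embed} gives (a).

Finally, $W$ agrees with $j^*w^{(n)}$ near the diagonal and near all pairs of
distinct points of $\Sigma$, thus in a neighborhood of $\Sigma\times\Sigma$.
Both solve the field equation in each argument, so they agree everywhere.
This completes the proof of Theorem~\ref{th1}.

\section{The SO$(2,d)$ covariance of the Weyl map}

Call an open set $M\subset\Ein$ \emph{total} if no non-zero $u\in\Hil$
vanishes on it. For real $f$ one has
$\int fu=2\,\mathrm{Im}\langle[f],u\rangle$. Thus $M$ is total exactly when
the vectors $[f]$ with \emph{real} $f\in\Cc(M)$ are dense in $\Hil$.

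\begin{theorem}\label{th2}
$M$ has a unitary realization if and only if it is conformal to a total,
causally convex open subset of $\Ein$. The realization is then unique up to
unitary equivalence. Up to a phase, the Weyl map (\ref{xi}) below is the only
unitary operator which intertwines the Minkowskian representation with it.
\end{theorem}

If $M\subset\Ein$ is total and causally convex, then $\Hil_M=\Hil$,
$\kappa Ef=[f]$ and $T=U$ form a unitary realization.

Conversely, take any unitary realization and put
$W(f,h)=\langle\kappa Ef,\kappa Eh\rangle$ for real $f$ and $h$. This is a
state, and it is invariant because $T$ is unitary. By Theorem~\ref{th1} we
may assume that $M$ is causally convex in $\Ein$ and that $W=w^{(n)}$. The
map
\begin{equation*}
\kappa Ef\longmapsto\left(\sqrt{1+n}\,[f],\ \sqrt n\,\overline{[f]}\right)
\in\Hil\oplus\overline\Hil
\end{equation*}
preserves the complex scalar products, so it extends to a complex-linear
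isometry of $\Hil_M$. Since $\kappa$ has dense range, the image of this
isometry lies in the closed real subspace of the vectors
$(\sqrt{1+n}\,\psi,\sqrt n\,\overline\psi)$. For $n>0$ that subspace contains
no complex line. Hence $n=0$.

We can now identify $\Hil_M$ with the closure in $\Hil$ of the vectors $[f]$,
$f\in\Cc(M,\setR)$. This closure is a complex subspace, so it is all of
$\Hil$ by (R). Thus $M$ is total.

It remains to see that $T=U$. Fix a relatively compact open set $O\subset M$.
For $X$ near $0$, $f\in\Cc(O,\setR)$ and $0\leq s\leq1$, the function
$f_s=(e^{sX})_*f$ is supported in $M$ and satisfies
$\partial_sf_s=-L_Xf_s$. The vector $T(e^{-sX})[f_s]$ therefore has zero
derivative, so $T(e^X)[f]=U(e^X)[f]$. By (R), $T$ and $U$ agree near the
identity, hence on $G$.

An element $\psi$ of $\Hil_M$ is read as the solution
$f\mapsto2\,\mathrm{Im}\langle\kappa Ef,\psi\rangle$ on $M$. What we have
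shown is that the Weyl rule (\ref{weyl}) defines a unitary intertwiner
$j^*:\Hil\to\Hil_M$. This holds in particular for the embedding $j_0$ of
Minkowski space, whose usual one-particle space is a unitary realization.
Consequently
\begin{equation}\label{xi}
\widehat\Xi_M=j^*\circ(j_0^*)^{-1}
\end{equation}
is a unitary intertwiner from Minkowski space to $M$. It is unique up to a
phase by Schur's lemma, and Theorem~\ref{th2} is proved.

Where $M$ meets the Minkowski chart, write $g_M=\Xi^2\eta$. There the
operator and the generators read
\begin{equation*}
\widehat\Xi_M\phi=\Xi^{-\delta}\phi,\qquad
L_X^M=L_X^0+\delta\,X(\ln\Xi).
\end{equation*}
For $\Xi=(1-H^2x^2/4)^{-1}$ these are the de Sitter formulas of
\cite{HQR08}.

\section{The edge and its capacity}

We finally express totality in geometric terms. Let $M\subset\Ein$ be
connected, open and causally convex. Let $\Omega$ be its projection on
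$\Sph$, and $K=\Sph\setminus\Omega$. The Cauchy surface $\Sigma$ is acausal
in $\Ein$, so it is the graph of a $1$-Lipschitz function $\tau$ on $\Omega$.
Extend $\tau$ to a $1$-Lipschitz function on the sphere, and let $\Lambda$ be
its graph over $K$. If $K$ has empty interior, then
$\Lambda=\overline\Sigma\setminus\Sigma$ is the \emph{edge} of $M$. We say
that it is \emph{uniformly spacelike} if $\tau|_K$ has a Lipschitz constant
$L<1$. We say that $K$ has \emph{zero capacity} if
\begin{equation*}
\iint\frac{d\nu(p)\,d\nu(q)}{\theta(p,q)^{d-2}}=\infty
\end{equation*}
for every probability measure $\nu$ on $K$.

\begin{theorem}\label{th3}
If $K$ has an interior point, $M$ is not total. If $K$ has empty interior and
the edge is uniformly spacelike, $M$ is total if and only if $K$ has zero
capacity.
\end{theorem}

We use two facts established in the appendix. First, $M$ is contained in
$M'=\Ein\setminus J(\Lambda)$, and $\Sigma$ is a Cauchy surface of $M'$. A
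solution thus vanishes on $M$ exactly when it vanishes on $M'$. Second, a
finite energy solution $u$ has Cauchy data $(u_0,u_1)$ on the graph of any
$1$-Lipschitz function, and $\sigma$ is given in terms of them by
(\ref{sympl}).

Suppose that $K$ has an interior point. By (\ref{trace}) there is a finite
energy solution $u$ such that $u_0$ is a non-zero smooth function supported
in the interior of $K$, and $\partial_tu=0$ on the graph of $\tau$. Its data
vanish on $\Omega$. For $f\in\Cc(M')$, the solution $Ef$ vanishes near
$\Lambda$. Hence $\int fu=\sigma(Ef,u)=0$, and $M$ is not total.

Suppose now that the edge is uniformly spacelike. Extend $\tau|_K$ to an
$L$-Lipschitz function $\tau'$ on the sphere. Its graph over $\Omega$ lies in
$M'$. It is shown in the appendix that the data on the graph of $\tau'$ give
an isomorphism
\begin{equation}\label{iso}
\Hil\longrightarrow H^{1/2}(\Sph)\oplus H^{-1/2}(\Sph).
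\end{equation}
If the data of $u\in\Hil$ vanish on $\Omega$, then $u$ vanishes on $M'$ by
the argument just given. Conversely, let $u$ vanish on $M'$. Its
regularizations in $t$ are smooth solutions which converge to $u$ in $\Hil$,
and they eventually vanish near any compact part of the graph over $\Omega$.
So the data of $u$ vanish on $\Omega$.

Since $H^{1/2}\subset H^{-1/2}$, it follows that $M$ is total exactly when
$K$ supports no non-zero distribution of class $H^{-1/2}$. By a classical
theorem of potential theory (\cite{AH}, Chaps.~2 and 3), a compact set in
dimension $d-1$ has this property exactly when its capacity for the kernel
$\theta^{2-d}$ is zero. This proves Theorem~\ref{th3}.

The capacity is zero if $K$ has finite $(d-2)$-dimensional Hausdorff measure,
and positive if its Hausdorff dimension exceeds $d-2$ \cite{Mattila}. Let us
give some examples.

For a Robertson-Walker space with complete, simply connected sections, $K$ is
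empty, a point, or a closed hemisphere, according as the curvature of the
sections is positive, zero or negative. Invariant states exist in the three
cases, but a unitary realization exists only in the first two, in agreement
with \cite{CD}. If the sections are complete but not simply connected, $D$ is
injective and the holonomy is not trivial. There is then no conformal vacuum,
of any dimension $\Delta$.

The product $dS_{d-q}\times\mathbb H^q$ of a de Sitter space and a hyperbolic
space of equal radii, with $1\leq q\leq d-2$, is conformal to
$\Ein\setminus J(\Lambda)$, where $\Lambda$ is a great sphere $S^{q-1}$ at
$t=0$. It therefore carries the Minkowskian representation. For $q=d-2$ it
has non-trivial covers. These have trivial holonomy and the whole conformal
algebra, but their developing maps are not injective. They have no invariant
state, so the holonomy is not the only obstruction.

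The hypothesis on the edge in Theorem~\ref{th3} cannot be dropped. Let $\chi$
be the distance from a pole of the sphere. Let $A\subset S^{d-2}$ be a
compact set of directions, of measure zero and of dimension greater than
$d-3$. Let $\Lambda$ be the part of the light cone $t=\chi$ with
$1\leq\chi\leq2$ and direction in $A$, and put $M=\Ein\setminus J(\Lambda)$.
Then $K=[1,2]\times A$ has dimension greater than $d-2$, hence positive
capacity. Nevertheless $M$ is total. Indeed, in a suitable Minkowski chart
the cone $t=\chi$, $0<\chi<\pi$, minus one generator, is the hyperplane
$x^-=0$. By Plancherel's formula, $\|u\|^2$ is a constant multiple of
\begin{equation*}
\int dx^\perp\,\|\partial_+u(\cdot,0,x^\perp)\|^2_{\dot H^{-1/2}(\setR)} .
\end{equation*}
The generators with direction outside $A$ lie in $M$. If $u$ vanishes on $M$,
the integrand thus vanishes almost everywhere, and $u=0$. Theorems~\ref{th1}
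and \ref{th2} hold for every edge, but we have no purely geometric form of
totality when the edge is not uniformly spacelike.

\appendix
\section{}

The signature is $(+,-,\ldots,-)$ and conformal maps preserve the time
orientation. We write $J=J^+\cup J^-$. A subset is causally convex if it
contains every causal curve whose endpoints it contains. The constants
$c_\Delta$ are positive. The constant $c_\delta$ and the sign of $E$ are
fixed by $w-\overline w=iE$.

\emph{The domain $M'$} (see also \cite{Smai}). A causal relation between a
point of $\Sigma$ and a point of $\Lambda$ would force $\tau$ to have slope
$1$ along a geodesic starting in $\Omega$. As $\Sigma$ is spacelike, this is
impossible, so $\Sigma\cap J(\Lambda)=\emptyset$. Suppose that a future
causal curve goes from $e\in\Lambda$ to a point of $M$. Its last part is past
inextendible in $M$, because $e\notin M$. Prolonged to the future, it meets
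$\Sigma$ in $J^+(e)$, which is impossible. The past is treated in the same
way, so $M\subset M'$.

The function $t-\tau$ increases strictly along timelike curves. Suppose that
it stays negative on an inextendible timelike curve of $M'$. The curve then
has a future endpoint $z\in J(\Lambda)$ with $t\leq\tau$. If
$z\in J^+(\Lambda)$, then also $t\geq\tau$ at $z$, so $z$ is on the graph;
since $z\notin\Sigma$, we get $z\in\Lambda$. In all cases
$z\in J^-(\Lambda)$, and the curve lies in $J^-(\Lambda)$, a contradiction.
In the same way $t-\tau$ cannot stay positive. Hence $\Sigma$ is a Cauchy
surface of the causally convex open set $M'$.

\emph{Cauchy data on a Lipschitz graph.} Let $\mathcal F_s$ be the space of
solutions with data in $H^s\oplus H^{s-1}$ at $t=0$, so that
$\Hil=\mathcal F_{1/2}$. Let $\tau$ be $1$-Lipschitz on $\Sph$, and let $u_0$
and $\dot u_0$ be the restrictions of $u$ and $\partial_tu$ to its graph.
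H\"ormander \cite{Hor2} proved that $u\mapsto(u_0,\dot u_0)$ extends from
smooth solutions to an isomorphism
\begin{equation}\label{trace}
\mathcal F_1\longrightarrow H^1\oplus L^2\big((1-|\nabla\tau|^2)\,dp\big).
\end{equation}
The conormal derivative is
$u_1=(1-|\nabla\tau|^2)\dot u_0+\nabla\tau\cdot\nabla u_0$. Stokes' formula
and density give, up to an overall sign,
\begin{equation}\label{sympl}
\sigma(u,v)=\int_{\Sph}(u_0v_1-u_1v_0)\,dp .
\end{equation}

If the Lipschitz constant is less than $1$, it follows from (\ref{trace})
that $Ru=(u_0,u_1)$ is an isomorphism from $\mathcal F_1$ onto
$H^1\oplus L^2$. The left side of (\ref{sympl}) makes $\mathcal F_0$ the dual
of $\mathcal F_1$. The right side makes $L^2\oplus H^{-1}$ the dual of
$H^1\oplus L^2$. The inverse transpose of $R$ is therefore an isomorphism
from $\mathcal F_0$ onto $L^2\oplus H^{-1}$, and it extends $R$ by
(\ref{sympl}). Interpolating $R$ and $R^{-1}$ between these two levels gives
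(\ref{iso}), and (\ref{sympl}) remains valid on $\Hil$ by density.

\end{document}
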